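\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm,indentfirst}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\title{\Large Attractors of partially damped Bresse systems:\\ sharp conditions and singular limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider semilinear Bresse systems in which any subset of the three equations is damped, each on an arbitrary set of positive measure. We give a condition on the wave speeds that is necessary and sufficient for asymptotic compactness. Under this condition a global attractor exists for generic forces. Apart from one exceptional curvature, it also exists for all analytic forces, and for all $C^1$ forces if the shear or the longitudinal damping reaches an end of the beam. One localized damping can therefore suffice. For nondegenerate damping laws the attractor is regular and lies in an exponential attractor of finite dimension in the energy space. In contrast, whenever the dampings are supported in disjoint interior intervals, we construct $C^\infty$ forces for which no attractor exists. We also prove upper-semicontinuity in the Timoshenko limit.
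\end{abstract}

\section{Introduction}

This paper is about how much damping a curved beam needs in order to have a global attractor. The model is the semilinear Bresse system
\begin{align}
\rho_1\varphi_{tt}-k(\varphi_x+\psi+\ell w)_x-k_0\ell(w_x-\ell\varphi)+a_1(x)g_1(\varphi_t)+F_\varphi(\varphi,\psi,w)&=0,\label{P1}\\
\rho_2\psi_{tt}-b\psi_{xx}+k(\varphi_x+\psi+\ell w)+a_2(x)g_2(\psi_t)+F_\psi(\varphi,\psi,w)&=0,\label{P2}\\
\rho_1w_{tt}-k_0(w_x-\ell\varphi)_x+k\ell(\varphi_x+\psi+\ell w)+a_3(x)g_3(w_t)+F_w(\varphi,\psi,w)&=0,\label{P3}
\end{align}
in $(0,L)\times\R^+$, with the boundary condition
\begin{equation}\label{BC}
\varphi=\psi=w=0\quad\text{at } x=0,\,L.
\end{equation}
The unknowns are the vertical displacement $\varphi$, the shear angle $\psi$ and the longitudinal displacement $w$. The constants $\rho_1,\rho_2,b,k,k_0$ are positive, $\ell$ is the curvature, and the coefficients $a_j\in L^\infty(0,L)$ are nonnegative. We denote the wave speeds and the set of damped equations by
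$$
c_1=\sqrt{k/\rho_1},\quad c_2=\sqrt{b/\rho_2},\quad c_3=\sqrt{k_0/\rho_1},\qquad D=\{j:\ \|a_j\|_\infty>0\}.
$$

For linear beams, the role of the speeds has been known since Soufyane's work \cite{Sou} on the Timoshenko system. Exponential stability of Bresse systems with equal speeds and one frictional damping, and its loss for different speeds, were studied under various boundary conditions in \cite{AMA,NW} for damping in $\psi$, and in \cite{AB} for damping in $w$.

The study of attractors for \eqref{P1}--\eqref{BC} began with Ma and Monteiro \cite{MM}, who took $a_1=a_2=a_3=1$. They obtained a global attractor. For $g_j'$ bounded above and away from zero, they also proved its regularity, finite dimension and upper-semicontinuity as $\ell\to0$, and found an exponential attractor of finite dimension in a weaker norm. Ma, Monteiro and Seminario-Huertas \cite{MMS} then allowed localized damping. All three equations are still damped there, and their unique continuation theorem requires the three components to vanish on a common interval. For a different model, of Timoshenko--Ehrenfest type, an attractor with one damping was obtained in \cite{FAM}.

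The linear theory does not settle the partially damped nonlinear problem. One has to exclude nonstationary motions that dissipate no energy, knowing only that some components are at rest in some places. We show that such motions can exist, and we give conditions that rule them out. The condition on the speeds is the following.

\medskip
\noindent{\bf (S)} One of the cases in this table occurs. In particular, $D\ne\emptyset$ and $D\neq\{1\}$.
$$
\begin{array}{l|l}
D&\text{requirement}\\ \hline
\{1,2,3\}&\text{none}\\
\{1,2\}&c_1=c_3\\
\{1,3\}&c_1=c_2\\
\{2,3\}&c_1=c_2\ \text{ or }\ c_1=c_3\\
\{2\}\ \text{ or }\ \{3\}&c_1=c_2=c_3
\end{array}
$$

Our results are listed below.

\medskip
$(i)$ The system is asymptotically compact if and only if (S) holds. If (S) fails, there is no global attractor for any admissible $F$. See Theorem \ref{T-attr}.

\medskip
$(ii)$ Under (S), a global attractor exists for generic $F$, wherever the dampings are placed. Suppose also that $F_{\psi w}(0)\neq k_0\ell$. Then it exists for every analytic $F$, and for every $F\in C^2$ if $a_2$ or $a_3$ is positive near an end of the beam. See Theorem \ref{T-attr}.

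\medskip
$(iii)$ For nondegenerate $g_j$, the attractor is regular and is contained in an exponential attractor whose fractal dimension is finite in the energy norm. See Theorem \ref{T-reg}.

\medskip
$(iv)$ Condition (S) alone does not give an attractor for all smooth forces. If the $a_j$ are supported in disjoint compact subintervals of $(0,L)$, some admissible $F\in C^\infty$ produces periodic orbits of arbitrarily large energy. The condition on $F_{\psi w}(0)$ cannot be dropped either. For one damping on an interval, this yields a necessary and sufficient condition. See Theorem \ref{T-counter} and Corollary \ref{C-one}.

\medskip
$(v)$ Solutions converge strongly, at rate $\ell$, in the Timoshenko limit, and the attractors are upper-semicontinuous. This allows $g_j'(0)=0$ and damping in $\psi$ only. See Theorems \ref{T-sing} and \ref{T-upper}.

\section{Preliminaries and well-posedness}

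We write $u=(u_1,u_2,u_3)=(\varphi,\psi,w)$ and $\kappa=(k+k_0)\ell$. The system becomes
\begin{equation}\label{P}
Mu_{tt}+\LL u+a\,g(u_t)+\nabla F(u)=0,\qquad \LL u=\LL_\ell u=-Ku_{xx}+Ju_x+Qu,
\end{equation}
where $M={\rm diag}(\rho_1,\rho_2,\rho_1)$, $K={\rm diag}(k,b,k_0)$, $a={\rm diag}(a_j)$, $g(v)=(g_j(v_j))_j$, and
$$
J=\begin{pmatrix}0&-k&-\kappa\\ k&0&0\\ \kappa&0&0\end{pmatrix},\qquad
Q=\begin{pmatrix}k_0\ell^2&0&0\\ 0&k&k\ell\\ 0&k\ell&k\ell^2\end{pmatrix}.
$$
The $L^2(0,L)$ norm is denoted by $\|\cdot\|$. The form
$$
\langle\LL u,u\rangle=b\|\psi_x\|^2+k\|\varphi_x+\psi+\ell w\|^2+k_0\|w_x-\ell\varphi\|^2
$$
is coercive on $H^1_0(0,L)^3$, uniformly for bounded $\ell\ge0$. Let $\lambda_\ell>0$ be the first eigenvalue of $\LL_\ell$. We use the spaces
$$
\HH=(H^1_0)^3\times(L^2)^3,\qquad \HH_1=(H^2\cap H^1_0)^3\times(H^1_0)^3,
$$
with $\|(u,v)\|_\HH^2=\langle\LL u,u\rangle+\int_0^LMv\cdot v\,dx$. Unless stated otherwise, a solution is a distributional solution such that $y=(u,u_t)$ is continuous with values in $\HH$.

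\subsection{Assumptions}

Throughout the paper, $F\in C^2(\R^3)$ and there are $m_F>0$ and $0\le\beta<\lambda_\ell/2$ such that
\begin{equation}\label{HF}
F(u)\ge-\beta|u|^2-m_F,\qquad \nabla F(u)\cdot u-F(u)\ge-\beta|u|^2-m_F .
\end{equation}
We call such an $F$ admissible. No growth condition is needed, since $H^1_0\subset L^\infty$. Each $g_j$ is continuous and nondecreasing and, for some $m_0,m_1>0$,
\begin{equation}\label{HG}
g_j(s)s>0\ \ (s\ne0),\qquad m_0s^2\le g_j(s)s\le m_1s^2\ \ (|s|\ge1).
\end{equation}
These hypotheses cover those of \cite{MM}. By \eqref{HG}, for every $\eps>0$ there is $C_\eps$ such that
\begin{equation}\label{geps}
s^2+g_j(s)^2\le\eps+C_\eps\, g_j(s)s,\qquad s\in\R.
\end{equation}
For regularity and finite dimension we shall also assume, as in \cite{MM,MMS}, that
\begin{equation}\label{HG2}
m_0\le\frac{g_j(s)-g_j(s')}{s-s'}\le m_1,\qquad s\neq s'.
\end{equation}

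A subset of $\{1,2,3\}$ is called \emph{determining} if it has at least two elements, or if it equals $\{2\}$ or $\{3\}$ and
\begin{equation}\label{ND}
F_{\psi w}(0)\ne k_0\ell .
\end{equation}
We say that {\bf (U)} holds if at least one of the following is true.
\begin{itemize}
\item[(U1)] $a_1a_2a_3>0$ on a set of positive measure.
\item[(U2)] For some interval $I=(0,\delta)$ or $I=(L-\delta,L)$, the set $\{j: a_j>0\text{ a.e. in }I\}$ is determining.
\item[(U3)] $F$ is real analytic and $D$ is determining.
\end{itemize}
Note that $D$ is determining whenever (S) and \eqref{ND} hold.

Condition (S) will be used in the following form. Let $J_0$ be obtained from $J$ by setting to zero the entries $J_{jm}$ with $c_j\ne c_m$.

\begin{lemma}\label{L-S}
Condition {\rm(S)} holds if and only if $r=0$ is the only solution on $[0,L]$ of
\begin{equation}\label{amp}
2Kr'=J_0r,\qquad r_j\equiv0\ \text{ for } j\in D.
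\end{equation}
\end{lemma}

\begin{proof}
The equations are
$$
2kr_1'=-\alpha_2r_2-\alpha_3r_3,\qquad 2br_2'=\alpha_2r_1,\qquad 2k_0r_3'=\alpha_3r_1,
$$
where $\alpha_j\ne0$ exactly when $c_j=c_1$. The solutions with $r_1\equiv0$ are the constants with $\alpha_2r_2+\alpha_3r_3=0$. This settles the cases with $1\in D$. Let $1\notin D$. If $\alpha_j\neq0$ for some $j\in D$, then $r_1\equiv0$ and the same description applies. Otherwise the solution with $r(0)=(1,0,0)$ satisfies \eqref{amp}. These alternatives give the table.
\end{proof}

\subsection{Energy identities}

The energy $\EE(y)=\frac12\|y\|_\HH^2+\int_0^LF(u)\,dx$ is continuous and bounded on bounded sets. By \eqref{HF},
\begin{equation}\label{coer}
\EE(y)\ge\Big(\frac12-\frac\beta{\lambda_\ell}\Big)\|y\|_\HH^2-Lm_F.
\end{equation}
The nonlinear terms of \eqref{P} are continuous in time with values in $L^2$. The energy identity of the linear system therefore gives
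\begin{equation}\label{EI}
\EE(y(t))+\int_s^t\!\!\int_0^La\,g(u_t)\cdot u_t\,dx\,d\tau=\EE(y(s)).
\end{equation}
Similarly, let $u^1,u^2$ solve
\begin{equation}\label{forced}
Mu^i_{tt}+\LL u^i+a\,g(u^i_t)=h^i,\qquad h^i\in L^1_{loc}(L^2).
\end{equation}
By monotonicity of $g$,
\begin{equation}\label{comp}
\|y^1(t)-y^2(t)\|_\HH\le\|y^1(s)-y^2(s)\|_\HH+C\int_s^t\|h^1-h^2\|\,d\tau,\qquad s\le t.
\end{equation}
Let $\mathcal N_\ell$ be the set of stationary points. It contains the minimizers of $\EE$, so it is nonempty. Multiplying the stationary equation by $u$ and using \eqref{HF}, we get
\begin{equation}\label{stat}
(1-2\beta/\lambda_\ell)\|y\|_\HH^2\le2Lm_F,\qquad y\in\mathcal N_\ell.
\end{equation}

\subsection{Well-posedness}

The operator $A_0(u,v)=(v,-M^{-1}\LL u)$, with domain $\HH_1$, is skew-adjoint in $\HH$. The map $(u,v)\mapsto(0,M^{-1}ag(v))$ is monotone, continuous and everywhere defined, so its sum with $-A_0$ is maximal monotone. Hence \eqref{forced} is well posed \cite{Bar}. Since $\nabla F:(H^1_0)^3\to(L^2)^3$ is Lipschitz on bounded sets, \eqref{comp} and the contraction principle give local solutions of \eqref{P}. They are global by \eqref{coer}--\eqref{EI}.

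Thus, as in \cite{MM}, the problem generates a continuous semigroup $S(t)=S_\ell(t)$ on $\HH$. Bounded sets $B$ have bounded orbits, and
\begin{equation}\label{lip}
\|S(t)y^1-S(t)y^2\|_\HH\le e^{C_Bt}\|y^1-y^2\|_\HH,\qquad y^1,y^2\in B.
\end{equation}

\section{Singular limit}

When $\ell\to0$ we assume $\beta<\lambda_0/2$. We then fix $\ell_0>0$ so small that \eqref{coer} and \eqref{stat} are uniform in $\ell\in[0,\ell_0]$. Following \cite{MM}, we also assume that $F_\varphi$ and $F_\psi$ are independent of $w$, that is,
\begin{equation}\label{split}
F(\varphi,\psi,w)=F^0(\varphi,\psi)+F^1(w),\qquad F^1(0)=0.
\end{equation}
This implies \eqref{ND} for every $\ell>0$. At $\ell=0$, equations \eqref{P1}--\eqref{P2} form the Timoshenko system. We denote its semigroup on $\HH_0=(H^1_0)^2\times(L^2)^2$ by $S^T(t)$. The projection $\mathcal P:\HH\to\HH_0$ discards $w$ and $w_t$.

\begin{theorem}\label{T-sing}
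Under these assumptions, for every bounded $B\subset\HH$,
$$
\|\mathcal PS_\ell(t)y-S^T(t)\mathcal Py\|_{\HH_0}\le C_B\,\ell\,e^{C_Bt},\qquad y\in B,\quad t\ge0,\quad 0\le\ell\le\ell_0 .
$$
\end{theorem}

\begin{proof}
The solutions $u^\ell$ are bounded uniformly in $\ell$ and $t$. They solve \eqref{forced} with the operator $\LL_0$ and the right-hand side $-\nabla F(u^\ell)+(\LL_0-\LL_\ell)u^\ell$. The last term is $O(\ell)$ in $L^2$. By \eqref{comp} and Gronwall's lemma, $\|S_\ell(t)y-S_0(t)y\|_\HH\le C_B\ell e^{C_Bt}$. Finally, $\mathcal PS_0(t)=S^T(t)\mathcal P$ by \eqref{split}.
\end{proof}

\section{Global attractors I}

In Sections 4--6 the curvature $\ell>0$ is fixed. Let $\mathcal X$ be the set of $F\in C^2(\R^3)$ that satisfy \eqref{HF} with given $\beta$ and $m_F$. It is a complete metric space for $C^2$ convergence on compact sets.

\begin{theorem}\label{T-attr}
Assume \eqref{HF} and \eqref{HG}.

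\noindent$(i)$ The system $(\HH,S_\ell(t))$ is asymptotically compact if and only if {\rm(S)} holds. If {\rm(S)} fails, it has no global attractor.

\noindent$(ii)$ If {\rm(S)} and {\rm(U)} hold, it has a global attractor $\mathbf A_\ell$, equal to the unstable set $\mathbb M_+(\mathcal N_\ell)$.

\noindent$(iii)$ If {\rm(S)} holds, the conclusion of $(ii)$ is true for all $F$ in a dense $G_\delta$ subset of $\mathcal X$.
\end{theorem}

We shall verify the hypotheses of Theorem \ref{A-grad}. We start with two uniqueness lemmas.

\subsection{Unique continuation}

The first lemma is the classical sidewise energy estimate. Put $c_*=\min_jc_j$.

\begin{lemma}\label{L-side}
Let $v\in H^1((x_1,x_2)\times(t_1,t_2))^3$ satisfy $|Mv_{tt}-Kv_{xx}|\le C(|v|+|v_x|)$. Then $x\mapsto(v,v_x,v_t)(x,\cdot)$ is continuous from $[x_1,x_2]$ to $L^2_{loc}(t_1,t_2)$. If $v=v_x=0$ on $x=x_0\in[x_1,x_2]$, then $v(x,t)=0$ for
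$$
t_1+|x-x_0|/c_*<t<t_2-|x-x_0|/c_*.
$$
\end{lemma}

\begin{proof}
The functions $r_j^\pm=\partial_xv_j\pm c_j^{-1}\partial_tv_j$ satisfy $|(\partial_x\mp c_j^{-1}\partial_t)r_j^\pm|\le C(|v|+|v_x|)$. Integration along the characteristics gives the continuity. It also gives $N(x)\le C|\int_{x_0}^xN|$, where $N(x)$ is the $L^2$ norm of $(v,r^+,r^-)(x,\cdot)$ on the displayed time interval. Hence $N=0$.
\end{proof}

The second lemma uses the structure of the Bresse coupling to recover the Cauchy data of the undamped components.

\begin{lemma}\label{L-uc}
Let $P(x,t)$ be a bounded continuous matrix on $[0,L]\times(-\infty,0]$, equal to $P^0=Q+\nabla^2F(0)$ at $x=0,L$. Let $v$ solve
\begin{equation}\label{lin}
Mv_{tt}-Kv_{xx}+Jv_x+Pv=0,\qquad t\le0,
\end{equation}
with Dirichlet conditions. Then $v=0$ in each of the following cases.

\noindent$(a)$ $v=0$ on $E\times(-\infty,0)$, where $E\subset(0,L)$ has positive measure.

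\noindent$(b)$ $v_j=0$ on $I\times(-\infty,0)$ for all $j$ in a determining set, where $I=(0,\delta)$ or $(L-\delta,L)$.
\end{lemma}

\begin{proof}
For $\theta\in C_c^\infty(-\infty,0)$ put $V(x)=\int v(x,t)\theta(t)\,dt$. Then
$$
KV''=JV'+\int(Mv\,\theta''+Pv\,\theta)\,dt,
$$
so $V\in C^2[0,L]$. It suffices to find $x_0$ such that $V(x_0)=V'(x_0)=0$ for all $\theta$. Indeed, Lemma \ref{L-side} then gives $v=0$ for $t<-L/c_*$, and forward uniqueness does the rest.

In case $(a)$ we take for $x_0$ a density point of $E$. In case $(b)$ we treat $I=(0,\delta)$ and $x_0=0$; the other end is handled in the same way. We have
\begin{equation}\label{bdry}
V(0)=0,\qquad KV''(0)=JV'(0).
\end{equation}
Suppose first that all components except the $m$-th vanish on $I$. Then \eqref{bdry} gives $J_{jm}V_m'(0)=0$ for $j\ne m$. Every column of $J$ has a nonzero off-diagonal entry, so $V'(0)=0$.

Suppose now that $v_j=0$ on $I$, where $\{j,m\}=\{2,3\}$, and that \eqref{ND} holds. By Lemma \ref{L-side}, $v(x,\cdot)/x\to v_x(0,\cdot)$ in $L^2_{loc}$ as $x\to0$. The $j$-th equation of \eqref{lin} therefore yields
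$$
J_{j1}V_1'(x)=-\int(P_{j1}v_1+P_{jm}v_m)\theta\,dt=-x\big(P^0_{j1}V_1'(0)+P^0_{23}V_m'(0)\big)+o(x).
$$
Hence $V_1'(0)=0$ and $J_{j1}V_1''(0)=-P^0_{23}V_m'(0)$. The first row of \eqref{bdry} reads $kV_1''(0)=-J_{m1}V_m'(0)$. Since $J_{j1}J_{m1}=k\kappa$, we obtain
$$
0=(P^0_{23}-\kappa)V_m'(0)=(F_{\psi w}(0)-k_0\ell)\,V_m'(0).
$$
Thus $V'(0)=0$.
\end{proof}

\subsection{Asymptotic compactness}

Let $A(u,v)=A_0(u,v)-(0,M^{-1}av)$, with domain $\HH_1$. Cases of the next lemma with damping on an interval go back to \cite{AMA,NW,AB}.

\begin{lemma}\label{L-lin}
Under {\rm(S)}, the semigroup $e^{tA}$ is exponentially stable. Moreover, there is $T_0>0$ such that every solution $Z=(z,z_t)$ of $Mz_{tt}+\LL z=h$ satisfies
\begin{equation}\label{obs}
\sup_{[0,T_0]}\|Z\|_\HH\le C\int_0^{T_0}\big(\|h\|+\|az_t\|\big)\,dt.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $e^{tA}$ is not exponentially stable. By Theorem \ref{A-GP}, there are $\tau_n\in\R$ and unit vectors $y^n=(u^n,v^n)$ of the complexified space with $(i\tau_n-A)y^n\to0$. Taking the real part of the scalar product with $y^n$, we find $\sqrt a\,v^n\to0$ in $L^2$. Consequently
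\begin{equation}\label{res}
i\tau_nu^n-v^n\to0\ \text{ in }H^1_0,\qquad i\tau_nMv^n+\LL u^n\to0\ \text{ in }L^2.
\end{equation}

If a subsequence of $\tau_n$ tends to $\tau\in\R$, compactness gives $u\ne0$ with $\LL u=\tau^2Mu$ and $\tau au=0$. Here $\tau\neq0$ and $u$ is analytic, so $u_j\equiv0$ for $j\in D$. For $F=0$ the set $D$ is determining. Lemma \ref{L-uc}, applied to the real and imaginary parts of $u\cos\tau t$, gives the contradiction $u=0$.

Thus $|\tau_n|\to\infty$ and $u^n\to0$ in $L^2$. Define
$$
r_j^{n,\pm}=e^{\mp i\tau_nx/c_j}\big(\partial_xu^n_j\pm v^n_j/c_j\big).
$$
By \eqref{res}, with errors $o(1)$ in $L^2$,
$$
K_{jj}\,\partial_xr_j^{n,\pm}=\frac12e^{\mp i\tau_nx/c_j}\sum_mJ_{jm}\big(e^{i\tau_nx/c_m}r_m^{n,+}+e^{-i\tau_nx/c_m}r_m^{n,-}\big)+o(1).
$$
So $r^{n,\pm}$ is bounded in $H^1$, and a subsequence converges uniformly to some $r^\pm$. The Riemann--Lebesgue lemma gives $2K(r^\pm)'=J_0r^\pm$ and
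$$
0=\lim_n\int_0^La_j|v_j^n|^2dx=\frac{c_j^2}4\int_0^La_j\big(|r_j^+|^2+|r_j^-|^2\big)dx .
$$
Since $r^\pm$ is analytic, it satisfies \eqref{amp}. By Lemma \ref{L-S}, $r^\pm=0$, which contradicts $\|y^n\|_\HH=1$.

To prove \eqref{obs}, choose $T_0$ with $\|e^{T_0A}\|\le1/2$. Duhamel's formula gives
$$
\|Z(T_0)\|_\HH\le\tfrac12\|Z(0)\|_\HH+C\int_0^{T_0}(\|h\|+\|az_t\|)\,dt.
$$
On the other hand, $\|Z(t)\|_\HH$ varies by at most $C\int_0^{T_0}\|h\|\,dt$ on $[0,T_0]$.
\end{proof}

\begin{lemma}\label{L-ac}
Under {\rm(S)}, the system is asymptotically compact.
\end{lemma}

\begin{proof}
Let $y_0^n$ be bounded, let $t_n\to\infty$, and put $y^n(t)=S(t+t_n)y_0^n$. Let $d_{n,i}$ be the energy dissipated by $y^n$ on $I_i=[-(i+1)T_0,-iT_0]$. Along a subsequence, $u^n$ converges uniformly on compact subsets of $[0,L]\times(-\infty,0]$, and $d_{n,i}\to d_i$ for every $i\geq0$. By \eqref{coer}--\eqref{EI}, $\sum_id_i<\infty$.

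Apply \eqref{obs} on $I_i$ to $u^n-u^m$. The difference of the forces tends to zero, and the damping terms of each solution are estimated by \eqref{geps}. Using \eqref{comp} on $[-iT_0,0]$ as well, we obtain
$$
\limsup_{n,m\to\infty}\|y^n(0)-y^m(0)\|_\HH\le\limsup_{n,m\to\infty}\|y^n(-iT_0)-y^m(-iT_0)\|_\HH\le C(\eps+C_\eps d_i)^{1/2}.
$$
Letting $i\to\infty$ and then $\eps\to0$, we see that $y^n(0)$ is a Cauchy sequence.
\end{proof}

\begin{lemma}\label{L-nec}
If {\rm(S)} fails, there is a bounded set that is not attracted by any compact set.
\end{lemma}

\begin{proof}
Let $r\ne0$ be a real solution of \eqref{amp}. Since $J_0$ only couples components of equal speed, we may assume that all nonzero components of $r$ have the same speed $c$. Then $(K-c^2M)r=0$, and $(J-J_0)r$ takes values in the range of $K-c^2M$. For $\xi=n\pi/L$ and $s\in C_c^\infty(0,L)^3$, the function
$$
U=\xi^{-1}r\sin\xi x+\xi^{-2}s\cos\xi x
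$$
satisfies \eqref{BC} and
$$
(\LL-c^2\xi^2M)U=\big[(J-J_0)r+(K-c^2M)s\big]\cos\xi x+O_s(\xi^{-1}).
$$
The bracket can be made arbitrarily small in $L^2$ by the choice of $s$. A diagonal argument gives $U_n$ and $\xi_n\to\infty$ such that $(\LL-c^2\xi_n^2M)U_n\to0$ in $L^2$, while $\xi_nU_n-r\sin\xi_nx$ and $U_n'-r\cos\xi_nx$ tend to zero uniformly.

Put $z^n=U_n\cos(c\xi_nt)$ and $Z^n=(z^n,z^n_t)$. For each $t$,
$$
Z^n(t)\rightharpoonup0\ \text{ in }\HH,\qquad\|Z^n(t)\|_\HH^2\to\varrho_0^2:=\frac12\int_0^LKr\cdot r\,dx>0.
$$
Take $\bar y=(\bar u,0)\in\mathcal N_\ell$. Both $z^n$ and $a\,g(z^n_t)$ tend to zero uniformly. Hence $\bar u+z^n$ solves \eqref{P} up to an error that tends to zero in $L^\infty(\R^+;L^2)$. By \eqref{comp} and Gronwall's lemma,
$$
S(t)(\bar y+Z^n(0))-\bar y-Z^n(t)\to0\quad\text{for each }t\geq0.
$$
For every compact $\mathcal K\subset\HH$, weak convergence then gives
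$$
\liminf_{n\to\infty}{\rm dist}\big(S(t)(\bar y+Z^n(0)),\mathcal K\big)\ge\varrho_0\quad\text{for each }t\ge0.
$$
So $\mathcal K$ does not attract the bounded set $\{\bar y+Z^n(0)\}$.
\end{proof}

\subsection{Gradient structure}

For analytic $F$ we follow an idea of Joly and Laurent \cite{JL}, based on the work of Hale and Raugel \cite{HR}: bounded solutions that dissipate nothing are analytic in time. See also \cite{LL}. In one space dimension this has a short direct proof.

\begin{lemma}\label{L-grad}
Assume {\rm(S)} and {\rm(U)}. A solution with constant energy on $[0,\infty)$ is stationary.
\end{lemma}

\begin{proof}
$(i)$ Regularity. By \eqref{EI} and \eqref{HG}, $au_t=ag(u_t)=0$. After reversing time, $u$ is a bounded solution on $(-\infty,0]$ of $Mu_{tt}+\LL u=-f(u)$, where $f=\nabla F$, and $au_t=0$. By Lemma \ref{L-lin},
\begin{equation}\label{duh}
y(t)=-\int_0^\infty e^{sA}\big(0,M^{-1}f(u(t-s))\big)\,ds,\qquad t\le0.
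\end{equation}
Write $C_b^n$ for the functions on $(-\infty,0]$ with bounded continuous derivatives up to order $n$. If $y\in C_b^{n-1}(\HH)$, then $u\in C_b^{n-1}(H^1_0)\cap C_b^n(L^2)$. If in addition $F\in C^{n+1}$, then $f(u)\in C_b^n(L^2)$, and \eqref{duh} gives $y\in C_b^n(\HH)$ with
\begin{equation}\label{der}
\sup_{t\le0}\|\partial_t^ny\|_\HH\le C\sup_{t\le0}\|\partial_t^nf(u)\|,
\end{equation}
where $C$ is independent of $n$. The case $n=1$ shows that $v=u_t$ is a solution of \eqref{lin} with $P=Q+\nabla^2F(u)$. Under (U1) or (U2), Lemma \ref{L-uc} gives $v=0$. From now on we assume (U3).

\medskip
\noindent$(ii)$ Analyticity in $t$. Put $X_n=\sup_{t\le0}\|\partial_t^ny\|_\HH/n!<\infty$. On the range of $u$ we have $|D^mf|\le C^mm!$ for $m\geq1$. Moreover,
$$
\frac{\partial_t^nf(u)}{n!}=\sum_{m=1}^n\frac1{m!}\sum_{\substack{n_1+\dots+n_m=n\\ n_i\ge1}}D^mf(u)\Big[\frac{\partial_t^{n_1}u}{n_1!},\dots,\frac{\partial_t^{n_m}u}{n_m!}\Big].
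$$
For $m=1$ we use $\|\partial_t^nu\|\le C(n-1)!\,X_{n-1}$. For $m\geq2$ we use $\|\partial_t^{n_i}u\|_\infty\le Cn_i!\,X_{n_i}$. Then \eqref{der} gives, for some $C_1\ge1$,
$$
X_n\le C_1X_{n-1}+\sum_{m\ge2}C_1^m\sum_{\substack{n_1+\dots+n_m=n\\ n_i\ge1}}X_{n_1}\cdots X_{n_m}.
$$
The sums $\sigma_N=\sum_{n=1}^NX_n\eps^n$, with $\sigma_0=0$, therefore satisfy
$$
\sigma_N\le C_1\eps(X_0+\sigma_{N-1})+\sum_{m\ge2}(C_1\sigma_{N-1})^m .
$$
For small $\eps$, induction gives $\sigma_N\le(2C_1)^{-2}$ for all $N$. Thus $t\mapsto u(t)$ is analytic with values in $H^1_0$. By the equation, it is also analytic with values in $H^2$.

\medskip
\noindent$(iii)$ Analyticity in $x$. Fix $x_0\in(0,L)$ and $t_0<0$. The functions $u(x_0,\cdot)$ and $u_x(x_0,\cdot)$ are analytic. The Cauchy--Kovalevskaya theorem provides an analytic solution of $Mu_{tt}+\LL u=-f(u)$ near $(x_0,t_0)$ with these Cauchy data. By Lemma \ref{L-side}, it coincides with $u$ near that point. So $u$ is analytic in $(0,L)\times(-\infty,0)$, and $au_t=0$ forces $v_j\equiv0$ for $j\in D$. Lemma \ref{L-uc}$(b)$ gives $v=0$.
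\end{proof}

\paragraph{Proof of Theorem \ref{T-attr} (completion).}
In an asymptotically compact system, each bounded set is attracted by its compact $\omega$-limit set. So $(i)$ follows from Lemmas \ref{L-ac} and \ref{L-nec}. Part $(ii)$ follows from Theorem \ref{A-grad}, Lemmas \ref{L-ac} and \ref{L-grad}, and \eqref{coer}, \eqref{stat}.

For $(iii)$, let $\mathcal C_n$ be the set of $F\in\mathcal X$ for which $Mu_{tt}+\LL u+\nabla F(u)=0$ has a solution on $[0,\infty)$ with
$$
au_t=0,\qquad\sup_{t\ge0}\|y(t)\|_\HH\le n,\qquad\max_{0\le t\le n}\|u(t)-u(0)\|\ge1/n .
$$
If $F_m\in\mathcal C_n$ and $F_m\to F$, a subsequence of the corresponding solutions converges locally uniformly, and weakly-$*$ in $L^\infty(\R^+;\HH)$. The limit is a solution for $F$ with the same three properties. Hence $\mathcal C_n$ is closed.

By Lemma \ref{L-grad}, $\mathcal C_n$ contains no analytic $F$ satisfying \eqref{ND}. Such functions are dense in $\mathcal X$. Indeed, for $F\in\mathcal X$, the function $(1-\eps)F$ satisfies \eqref{HF} with a margin $\eps m_F$. By Theorem \ref{A-Wh}, it can be approximated by analytic functions that keep half of this margin. Adding a small multiple of $\psi w\,e^{-|u|^2}$ ensures \eqref{ND}. By Baire's theorem, $\mathcal X\setminus\bigcup_n\mathcal C_n$ is a dense $G_\delta$ set. For $F$ in this set, solutions of constant energy are stationary, and Theorem \ref{A-grad} applies. \qed

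\section{Global attractors II}

We now add the hypothesis \eqref{HG2}. The next theorem applies, in particular, in cases $(ii)$ and $(iii)$ of Theorem \ref{T-attr}.

\begin{theorem}\label{T-reg}
Assume \eqref{HF}, \eqref{HG} and \eqref{HG2}, and suppose that the global attractor $\mathbf A_\ell$ exists. Then there is a compact, positively invariant set $\mathbf A_\ell^{\exp}\supset\mathbf A_\ell$ such that:

\noindent$(i)$ it is bounded in $\HH_1$;

\noindent$(ii)$ it has finite fractal dimension in $\HH$;

\noindent$(iii)$ it attracts every bounded subset of $\HH$ at an exponential rate.

\noindent In particular, $\mathbf A_\ell$ has properties $(i)$ and $(ii)$.
\end{theorem}

By Theorem \ref{T-attr}$(i)$, condition (S) holds. The proof combines the quasi-stability method of Chueshov and Lasiecka \cite{CL} with the transitivity of exponential attraction from \cite{FGMZ}.

\subsection{Quasistability}

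\begin{lemma}\label{L-qs}
Under {\rm(S)} and \eqref{HG2}, there are $C,\nu>0$ such that solutions of \eqref{forced} satisfy
\begin{equation}\label{qs}
\|y^1(t)-y^2(t)\|_\HH\le Ce^{-\nu t}\|y^1(0)-y^2(0)\|_\HH+C\sup_{[0,t]}\|h^1-h^2\|.
\end{equation}
\end{lemma}

\begin{proof}
Put $Z=(z,z_t)=y^1-y^2$ and
$$
X=\sup_{[0,T_0]}\|Z\|_\HH,\qquad Y=\int_0^{T_0}\|h^1-h^2\|\,dt,\qquad d=\int_0^{T_0}\!\!\int_0^La\big(g(u^1_t)-g(u^2_t)\big)\cdot z_t\,dx\,dt.
$$
By \eqref{obs} and \eqref{HG2}, $X^2\le C(d+Y^2)$. The energy identity gives
$$
\|Z(T_0)\|_\HH^2+2d\le\|Z(0)\|_\HH^2+CXY.
$$
Since $X\ge\|Z(0)\|_\HH$, Young's inequality yields $\|Z(T_0)\|_\HH^2\le\gamma\|Z(0)\|_\HH^2+CY^2$ with $\gamma<1$. We iterate this, and use \eqref{comp} between multiples of $T_0$.
\end{proof}

\paragraph{Proof of Theorem \ref{T-reg} (Regularity).}
Let $\mathcal B=\{\EE\le R\}$, with $R$ large. This set is bounded, absorbing and positively invariant. For a solution $u$ starting at $y\in\mathcal B$, let $Z=(z,z_t)$ solve
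$$
Mz_{tt}+\LL z+a\,g(z_t)=-\nabla F(u),\qquad Z(0)=0 .
$$
The right-hand side is bounded and Lipschitz in $t$ with values in $L^2$, uniformly in $y$. By \eqref{comp}, $\|Z(\eps)\|_\HH\le C\eps$. So \eqref{qs}, applied to $Z(\cdot+\eps)$ and $Z$, shows that $Z$ is uniformly Lipschitz in time. This bounds $z_t$ in $H^1_0$ and $z_{tt}$ in $L^2$. The equation then places $Z(t)$ in a fixed closed ball $B_1$ of $\HH_1$. Applying \eqref{qs} to $u$ and $z$, we get
\begin{equation}\label{attB1}
{\rm dist}(S(t)y,B_1)\le Ce^{-\nu t},\qquad y\in\mathcal B.
\end{equation}

For $y\in B_1$, Duhamel's formula for $A_0$ gives $\|S(\eps)y-y\|_\HH\le C\eps$. By the same use of \eqref{qs}, $S(t)y$ is uniformly Lipschitz in $t$ and bounded in $\HH_1$. Therefore
$$
\mathcal K=\overline{\textstyle\bigcup_{t\ge0}S(t)B_1}
$$
is compact, positively invariant and bounded in $\HH_1$. Moreover, by \eqref{lip}, the map $(t,y)\mapsto S(t)y$ is Lipschitz on $[0,T]\times\mathcal K$ for each $T$. We shall construct $\mathbf A^{\exp}_\ell$ inside $\mathcal K$, which gives $(i)$.

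\paragraph{Proof of Theorem \ref{T-reg} (Fractal dimension).}
Fix $T$ such that $Ce^{-\nu T}\le1/4$ in \eqref{qs}. On $\mathcal K$,
$$
\|S(T)y^1-S(T)y^2\|_\HH\le\tfrac14\|y^1-y^2\|_\HH+C\sup_{[0,T]}\|u^1-u^2\|.
$$
Let $E\subset\mathcal K$ have diameter at most $d$, and fix $y^2\in E$. By \eqref{lip} and the Arzel\`a--Ascoli theorem, the functions $(u^1-u^2)/d$, $y^1\in E$, lie in a compact subset of $C([0,T];L^2)$ that does not depend on $E$ or $d$. So $S(T)E$ is a union of at most $N$ sets of diameter at most $d/2$, with $N$ fixed.

By induction, $S(nT)\mathcal K$ is a union of at most $N^n$ sets of diameter at most $C2^{-n}$. Let $E_n$ consist of one point from each of them, and put
$$
\mathcal M=\overline{\textstyle\bigcup_{m,n\ge0}S(mT)E_n},\qquad\mathbf A_\ell^{\exp}=\textstyle\bigcup_{0\le t\le T}S(t)\mathcal M .
$$
All but at most $j^2N^j$ points of $\mathcal M$ lie in $S(jT)\mathcal K$. Hence $\mathcal M$ has dimension at most $\log_2N$. The set $\mathbf A_\ell^{\exp}$ is a Lipschitz image of $[0,T]\times\mathcal M$. It is thus compact and finite dimensional, and it is positively invariant by construction.

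\paragraph{Proof of Theorem \ref{T-reg} (Exponential attraction).}
The choice of $E_n$ and \eqref{lip} give ${\rm dist}(S(t)y,\mathbf A_\ell^{\exp})\le C2^{-t/T}$ for $y\in\mathcal K$. With \eqref{attB1} and \eqref{lip} we deduce
$$
{\rm dist}(S(t+s)y,\mathbf A_\ell^{\exp})\le Ce^{C_2t-\nu s}+C2^{-t/T},\qquad y\in\mathcal B.
$$
Taking $t=\nu s/(2C_2)$ proves $(iii)$. Since $\mathbf A_\ell$ is bounded and invariant, it is contained in $\mathbf A_\ell^{\exp}$. \qed

\begin{remark}\label{R-timo}
Theorems \ref{T-attr} and \ref{T-reg} hold for the Timoshenko system with the same proofs, using the upper left $2\times2$ blocks of $M,K,J,Q$ at $\ell=0$. In that case (S) means that both equations are damped, or that one is damped and $c_1=c_2$. Condition (U1) refers to $a_1a_2$. Every nonempty subset of $\{1,2\}$ counts as determining, because only the first alternative in the proof of Lemma \ref{L-uc}$(b)$ occurs.
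\end{remark}

\section{Non-existence of attractors}

In view of Theorem \ref{T-attr}, one might expect (S) to give an attractor for every admissible $F$. This is false, even when all three equations are damped.

\begin{theorem}\label{T-counter}
Let $\rho_1,\rho_2,b,k,k_0,\ell,L$ be any positive constants.

\noindent$(i)$ Let $I_1,I_2,I_3\subset(0,L)$ be pairwise disjoint compact intervals, and let $a_j=0$ outside $I_j$. There is $F\in C^\infty(\R^3)$, with bounded Hessian and satisfying \eqref{ND} and \eqref{HF} with $\beta=0$, for which \eqref{P} has an unbounded family of periodic orbits.

\noindent$(ii)$ There is a positive definite quadratic form $F$, with $F_{\psi w}=k_0\ell$, for which \eqref{P} has such a family whenever $D=\{2\}$ or $D=\{3\}$.

\noindent In both cases there is no global attractor.
\end{theorem}

The last assertion holds because a global attractor contains every periodic orbit. Theorems \ref{T-attr} and \ref{T-counter} together give the following characterization.

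\begin{corollary}\label{C-one}
Let $D=\{j\}$, and let $a_j$ be the characteristic function of $(x_1,x_2)\subset(0,L)$. A global attractor exists for every admissible $F$ satisfying \eqref{ND} if and only if
$$
j\ne1,\qquad c_1=c_2=c_3,\qquad\text{and}\qquad x_1=0\ \text{ or }\ x_2=L.
$$
\end{corollary}

\paragraph{Proof of Theorem \ref{T-counter}$(ii)$.}
Let $\xi=2\pi/L$ and $F(u)=\frac12(\omega^2M+P-Q)u\cdot u$, where
$$
P=\begin{pmatrix}0&0&0\\0&k-b\xi^2&\kappa\\0&\kappa&\kappa^2/k-k_0\xi^2\end{pmatrix}
$$
and $\omega$ is so large that $F$ is positive definite. Both
$$
U=(1-\cos\xi x,\,-\xi\sin\xi x,\,0)\quad\text{and}\quad U=(1-\cos\xi x,\,0,\,-k\kappa^{-1}\xi\sin\xi x)
$$
satisfy \eqref{BC} and $-KU''+JU'+PU=0$. Hence $\lambda U\cos\omega t$ solves \eqref{P} for every $\lambda\in\R$, with the first $U$ if $D=\{3\}$ and the second if $D=\{2\}$. \qed

\bigskip
The rest of the section proves part $(i)$. We take $K^{1/2}u$ as the unknown, so that $M,J,Q$ are multiplied by $K^{-1/2}$ on both sides, and we keep the same notation. With $W(u)=F(u)+\frac12Qu\cdot u$, the undamped system reads
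\begin{equation}\label{PW}
Mu_{tt}-u_{xx}+Ju_x+\nabla W(u)=0.
\end{equation}
We look for solutions
\begin{equation}\label{ansatz}
u=z(x)+\lambda\varrho(x)n(x)\cos\omega t,\qquad\lambda\in\R,
\end{equation}
where $|n|=1$, $n_j=0$ on $I_j$, and $z,\varrho$ vanish at $0$ and $L$. No damping acts on such motions. Put
\begin{equation}\label{pq}
p=z''-Jz',\qquad q=\varrho^{-1}\big[(\varrho n)''-J(\varrho n)'\big]+\omega^2Mn .
\end{equation}
Then \eqref{ansatz} solves \eqref{PW} for all $\lambda$ provided that
\begin{equation}\label{goal}
\nabla W(z(x)+sn(x))=p(x)+sq(x),\qquad x\in[0,L],\ s\in\R.
\end{equation}
We regard \eqref{goal} as prescribing $\nabla W$ on a ruled surface. The compatibility conditions are
\begin{equation}\label{compat}
q'\cdot n=q\cdot n',\qquad p'\cdot n=q\cdot z'.
\end{equation}
We shall solve them so that the lines $z(x)+\R n(x)$ are pairwise skew, except for the two end lines, which must meet at the origin. Near these two lines $W$ will be a quadratic polynomial.

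\subsection{The oscillating part}

\begin{lemma}\label{L-osc}
There are $\xi>0$ and smooth maps $n:[0,L]\to S^2$, $\varrho:[0,L]\to\R$, with $\varrho>0$ in $(0,L)$ and $n_j=0$ on $I_j$, which have the following properties.

\noindent$(a)$ In suitable linear coordinates, $n(x)$ is a positive multiple of $(\zeta(x),1)$, where $\zeta=(\zeta_1,\zeta_2)$ is a smooth embedding of $[0,L]$ in $\R^2$. The function $\zeta_2$ is positive in $(0,L)$ and has simple zeros at $0$ and $L$.

\noindent$(b)$ Near both ends, $2n'=Jn$ and $\varrho=\xi^{-1}\sin(\xi\min\{x,L-x\})$.

\noindent$(c)$ For every $\omega$, we have $q'\cdot n=q\cdot n'$. Near both ends $q=Hn$, where $H$ is the symmetric matrix $\omega^2M-\xi^2\,{\rm Id}-J^2/4$. In particular, $q$ is smooth on $[0,L]$.
\end{lemma}

\begin{proof}
$(i)$ A first curve. Let $\mathbf 1=(1,1,1)$. For a generic vector $N$, the vectors $N,JN,\mathbf 1$ are independent. Also, in the plane $\{\mathbf 1\cdot u=1\}$, the line $\{N\cdot u=0\}$ is not parallel to any of the lines $\{u_j=0\}$. The function $N\cdot Ju$ is then affine and nonconstant on that line. Hence the radial projection of the flow $e^{xJ/2}$ to this plane enters the half-plane $\{N\cdot u>0\}$ transversally at some point, and leaves it transversally at another.

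Join these two points by a simple smooth arc in the half-plane. We choose it to follow the projected flow near its ends, and to contain a segment of each line $\{u_j=0\}$, in the order of the intervals $I_j$. Projecting to $S^2$ and parametrizing suitably, we obtain $n$ satisfying $(a)$, with $n_j=0$ on $I_j$ and $2n'=Jn$ on $[0,3\delta]\cup[L-3\delta,L]$. We take $\delta$ so small that these two intervals miss the $I_j$. We extend $n$ beyond the ends by the same differential equation.

\medskip
\noindent$(ii)$ The amplitude. We want $\varrho=e^\eta$ with
\begin{equation}\label{liou}
\eta''+e^{-2\eta}=\mu,\qquad\mu:=2|n'|^2-n'\cdot Jn.
\end{equation}
When $\mu=0$, this is solved by $\log(\xi^{-1}\sin\xi(x-x_0))$, for any $\xi>0$ and $x_0$. Let $\eta_*$ be the function of this form that tends to $-\infty$ at the two ends of $(\delta,L-\delta)$, and let $\phi''=\mu$ on $[0,L]$. Then $\eta_*+\phi\mp\|\phi\|_\infty$ are ordered lower and upper solutions of \eqref{liou}. Solving between them on compact subintervals and passing to the limit, we get a solution $\eta_1$ on $(\delta,L-\delta)$ that tends to $-\infty$ at both ends.

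Let $\xi=\pi/(2\delta)$ and $\eta_0=\log(\xi^{-1}\sin\xi x)$ on $(0,2\delta)$. On $(\delta,2\delta)$ we have $\mu=0$, and $\eta_1-\eta_0$ goes from $-\infty$ to $+\infty$. At its first zero $x_1$ its derivative is positive, by uniqueness for \eqref{liou}. Let $\chi$ be smooth and convex, with $\chi(s)=\max\{s,0\}$ for $|s|\ge1$. We pass from $\eta_0$ on the left of $x_1$ to $\eta_1$ on the right by setting
$$
\eta=\eta_0+\eps\chi\big((\eta_1-\eta_0)/\eps\big)\quad\text{near }x_1.
$$
On $(0,2\delta]$, the function $\tilde\mu=\eta''+e^{-2\eta}$ is supported in an interval of length $O(\eps)$, and $-C\eps\le\tilde\mu\le C/\eps$.

On $[0,2\delta]$, $|Jn|$ is a positive constant. There we replace $n(x)$ by $n(\vartheta(x))$, where
$$
\vartheta'=\tfrac12+\big(\tfrac14+2\tilde\mu/|Jn|^2\big)^{1/2},\qquad\vartheta(2\delta)=2\delta.
$$
The new curve has $\mu=\frac12|Jn|^2(\vartheta'^2-\vartheta')=\tilde\mu$. Also $\vartheta'=1$ off the support of $\tilde\mu$, and $\vartheta(0)=O(\sqrt\eps)$. We do the same near $x=L$, with the same $\xi$. Now \eqref{liou} holds on $(0,L)$, and so does $(b)$. As a geometric arc, the curve has only been lengthened or shortened by $O(\sqrt\eps)$ at its ends. For small $\eps$, property $(a)$ is restored by adding to $\zeta_2$ a small affine function of $\zeta_1$.

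\medskip
\noindent$(iii)$ Verification of $(c)$. With $v=\varrho n$, a direct computation gives
$$
\varrho^2(q'\cdot n-q\cdot n')=\big(v''\cdot v-|v'|^2-Jv'\cdot v\big)'=\big(\varrho^2(\eta''-\mu)\big)'.
$$
This vanishes, since $\varrho^2(\eta''-\mu)=-1$. Inserting $(b)$ in \eqref{pq} gives $q=Hn$ near the ends.
\end{proof}

We now fix $\omega$ so large that $H-Q$ is positive definite and, on $[0,L]$,
\begin{equation}\label{omega}
(q-Qn)\cdot n>0,\qquad V:=3|n'|^2+2Jn'\cdot n+q\cdot n>0.
\end{equation}

\subsection{The static part}

For $z:[0,L]\to\R^3$ put $\Delta_z(x,\bar x)=\det\big(n(x),n(\bar x),z(x)-z(\bar x)\big)$.

\begin{lemma}\label{L-stat}
There are a smooth $z$, with $z(0)=z(L)=0$, and a vector $\mathbf f\in\R^3$ such that:

\noindent$(a)$ $p'\cdot n=q\cdot z'$ on $[0,L]$;

\noindent$(b)$ $\Delta_z(x,\bar x)\ge c\,(x-\bar x)^2(L-|x-\bar x|)$ on $[0,L]^2$, for some $c>0$;

\noindent$(c)$ $p=Hz+\mathbf f$ near both ends;

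\noindent$(d)$ $|z'(0)|=|z'(L)|$.
\end{lemma}

\begin{proof}
Condition $(a)$ is the linear scalar equation
$$
\mathcal Tz:=(z'''-Jz'')\cdot n-q\cdot z'=0 .
$$
Let $\widetilde{\mathcal Z}$ be the space of its smooth solutions, with the $C^1$ norm. Let $\mathcal Z$ be the subspace where $z(0)=z(L)=0$, and let $\mathcal O$ be the set of $z\in\mathcal Z$ satisfying $(b)$.

\medskip
\noindent$(i)$ Solving $(a)$. For a scalar function $\sigma$, the identities $|n|=1$ and $q'\cdot n=q\cdot n'$ give
\begin{equation}\label{third}
\mathcal T(\sigma n)=\sigma'''-V\sigma'-\tfrac12V'\sigma .
\end{equation}
This operator annihilates the products of two solutions of $\nu''=V\nu/4$. Let $\nu_0,\nu_L$ be the solutions with $\nu_0(0)=\nu_L(L)=0$ and $\nu_0'(0)=-\nu_L'(L)=1$. Since $V>0$ and the Wronskian is constant, we have $\varpi:=\nu_0(L)=\nu_L(0)>0$ and $\nu_L'(0)<0$.

Adding multiples of $\nu_0^2$ and $\nu_L^2$ to $\sigma$ adjusts its two boundary values freely. So for each smooth $d:[0,L]\to\R^3$ vanishing at the ends, there is $\sigma$ vanishing at the ends with $d+\sigma n\in\mathcal Z$. Note that $\Delta_{d+\sigma n}=\Delta_d$.

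\medskip
\noindent$(ii)$ The set $\mathcal O$ is convex, open and nonempty. Convexity is clear. For $z\in\mathcal Z$,
$$
|\Delta_z(x,\bar x)|\le C\|z'\|_\infty|x-\bar x|\min\{|x-\bar x|,\,L-|x-\bar x|\},
$$
which proves that $\mathcal O$ is open in $\mathcal Z$.

To find an element, we use the coordinates of Lemma \ref{L-osc}$(a)$ and write $[h]=h(x)-h(\bar x)$. For $d=\pm(-\Theta_2,\Theta_1,0)$, with a suitable fixed sign, $\Delta_d$ equals $[\zeta]\cdot[\Theta]$ times a positive continuous factor. Fix $R>\max|\zeta_1|$, put $\Phi(\zeta)=\zeta_2^2/(R^2-\zeta_1^2)$, and take
$$
\Theta(x)=\nabla\Phi(\zeta(x))+\eps\sin(2\pi x/L)\,\big(\zeta(0)-\zeta(L)\big).
$$
Then $\Theta$ vanishes at the ends. With $\gamma=R^2-\zeta_1^2$, we have
$$
\nabla^2\Phi(\zeta)\,h\cdot h=\frac2\gamma\Big(h_2+\frac{2\zeta_1\zeta_2}{\gamma}h_1\Big)^2+\frac{2\zeta_2^2}{\gamma^2}h_1^2 .
$$
This is positive for $h\neq0$, unless $\zeta_2=h_2=0$. Therefore $[\zeta]\cdot[\nabla\Phi(\zeta)]/(x-\bar x)^2$ extends to a continuous function on $[0,L]^2$ that is positive except at $(0,L)$ and $(L,0)$.

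The second term of $\Theta$ contributes $O(\eps)$ to $[\zeta]\cdot[\Theta]/(x-\bar x)^2$. In a fixed neighborhood of those two corners, its contribution is at least $c\eps(L-|x-\bar x|)$. So $d$ satisfies $(b)$ for small $\eps$, and step $(i)$ gives an element of $\mathcal O$.

\medskip
\noindent$(iii)$ The function $\Psi(z)=|z'(0)|^2-|z'(L)|^2$ takes both signs on $\mathcal O$. Let $\sigma_0=\nu_0\nu_L$. Then $\sigma_0$ vanishes at the ends, $\sigma_0'(0)=-\sigma_0'(L)=\varpi$, and $\sigma_0''(0)=2\nu_L'(0)\neq0$. The set $\mathcal O$ is invariant under $z\mapsto z+\tau\sigma_0n$, $\tau\in\R$, and
$$
\Psi(z+\tau\sigma_0n)=\Psi(z)+2\tau\varpi\Lambda(z),\qquad\Lambda(z)=z'(0)\cdot n(0)+z'(L)\cdot n(L).
$$
As $\mathcal O$ is open, it suffices to show that the linear functional $\Lambda$ is not zero on $\mathcal Z$.

Take $z=d+\sigma n$ as in step $(i)$, with $d\in C_c^\infty(0,L)^3$. Multiply $\mathcal Tz=0$ by $\sigma_0$ and integrate by parts, using \eqref{third}. This gives
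$$
\varpi\Lambda(z)=-\int_0^Ld'\cdot\Xi\,dx,\qquad \Xi=(\sigma_0n)''-J(\sigma_0n)'-\sigma_0q .
$$
Since $2n'=Jn$ at the ends, $\Xi(0)=\sigma_0''(0)n(0)\ne0$ and $\Xi(L)=\sigma_0''(L)n(L)$. The vectors $n(0)$ and $n(L)$ are independent. So $\Xi$ is not constant, and $\Lambda(z)\ne0$ for some $d$.

\medskip
\noindent$(iv)$ The elements that satisfy $(c)$ for some $\mathbf f$ form a dense subspace of $\mathcal Z$. We first prove this in $\widetilde{\mathcal Z}$. Given $z\in\widetilde{\mathcal Z}$, choose $\mathbf f$ such that $\tilde p=p-Hz-\mathbf f$ is orthogonal to $n$ at $x=0$ and $x=L$. Near the ends, $\mathcal Tz=0$ means $\tilde p'\cdot n=0$. Let $\chi_\eps$ be a smooth cutoff, equal to $0$ for $x\le\eps/2$ and to $1$ for $x\ge\eps$, with $|\chi_\eps'|\le C/\eps$. Near $x=0$ put
$$
\tilde p_\eps=\chi_\eps\tilde p+\chi_\eps'\,(\tilde p\cdot n)\,\frac{n'}{|n'|^2}.
$$
Since $n'\cdot n=0$ and $n''\cdot n=-|n'|^2$, we have $\tilde p_\eps'\cdot n=0$. Since $\tilde p\cdot n=O(x)$, the functions $\tilde p_\eps$ are uniformly bounded.

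On $[0,2\eps]$, replace $z$ by the solution of $z_\eps''-Jz_\eps'-Hz_\eps-\mathbf f=\tilde p_\eps$ that has the Cauchy data of $z$ at $2\eps$. Do the same near $L$. Then $z_\eps\in\widetilde{\mathcal Z}$ satisfies $(c)$, and $z_\eps\to z$ in $C^1$. Finally, a dense subspace of a normed space meets every closed subspace of finite codimension densely. This gives the claim for $\mathcal Z$.

\medskip
\noindent$(v)$ Conclusion. The elements of $\mathcal O$ that satisfy $(c)$ form a convex set. By $(iii)$ and $(iv)$, the continuous function $\Psi$ takes both signs on it. So $\Psi$ vanishes at one of its points.
\end{proof}

\subsection{The potential}

\paragraph{Proof of Theorem \ref{T-counter}$(i)$ (completion).}
Let $W_0(u)=\frac12Hu\cdot u+\mathbf f\cdot u$. The functions $\tilde p=p-Hz-\mathbf f$ and $\tilde q=q-Hn$ have compact support in $(0,L)$. Since $H$ is symmetric, they satisfy \eqref{compat} in place of $p,q$. Moreover, by Lemma \ref{L-stat}$(d)$,
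$$
\int_0^L\tilde p\cdot z'\,dx=\Big[\tfrac12|z'|^2-W_0(z)\Big]_0^L=0 .
$$
To control $W$ at infinity we use homogeneous coordinates. For $(r,s)\in\R^2\setminus\{0\}$ define
\begin{align*}
X(x,r,s)&=\big(rz(x)+sn(x),\,r\big)\in\R^4,\\
\Gamma(x,r,s)&=r^2\int_0^x\tilde p\cdot z'\,d\bar x+rs\,\tilde p\cdot n+\tfrac12s^2\,\tilde q\cdot n,\\
Y(x,r,s)&=\big(r\tilde p+s\tilde q,\ \partial_r\Gamma-(r\tilde p+s\tilde q)\cdot z\big)\in\R^4 .
\end{align*}
Both $\Gamma$ and $Y$ vanish for $x$ near $0$ and $L$. Conditions \eqref{compat} give $d\Gamma=Y\cdot dX$.

Let $\Pi_x$ be the plane spanned by $(z(x),1)$ and $(n(x),0)$. By Lemma \ref{L-stat}$(b)$, $\Pi_x\cap\Pi_{\bar x}=\{0\}$ for $0<|x-\bar x|<L$. Letting $\bar x\to x$ in the same inequality gives $\det(n,n',z')\ne0$, so $X$ is an immersion. Hence
$$
\Sigma=S^3\cap\bigcup_{0<x<L}\Pi_x
$$
is a properly embedded surface in the open set $\Omega=S^3\setminus(\Pi_0\cup\Pi_L)$. Using a tubular neighborhood, we can prescribe compactly supported values and normal derivatives on $\Sigma$ for a function $G\in C_c^\infty(\Omega)$. We extend $G$ to $\R^4\setminus\{0\}$ as a positively homogeneous function of degree $2$. Since $d\Gamma=Y\cdot dX$, we can arrange in this way that
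$$
G\circ X=\Gamma,\qquad(\nabla G)\circ X=Y.
$$

We can also arrange that
\begin{equation}\label{pos}
F_\infty(u):=\tfrac12(H-Q)u\cdot u+G(u,0)>0\qquad\text{for }|u|=1.
\end{equation}
Indeed, $F_\infty(\pm n)=\frac12(q-Qn)\cdot n>0$ by \eqref{omega}. So the points $(u,0)\in S^3$ where \eqref{pos} fails form a compact subset of $\Omega\setminus\Sigma$. Multiply $G$, on $S^3$, by a cutoff with values in $[0,1]$ that vanishes on this set and equals $1$ near $\Sigma$. As $H-Q$ is positive definite, \eqref{pos} follows.

Now define
$$
W(u)=W_0(u)+G(u,1),\qquad F(u)=W(u)-\tfrac12Qu\cdot u .
$$
Taking $r=1$ in $(\nabla G)\circ X=Y$ gives \eqref{goal}. So all the functions \eqref{ansatz} solve the damped problem, and they form an unbounded family of periodic orbits.

It remains to check the hypotheses on $F$. It is smooth and, by homogeneity of $G$, its Hessian is bounded. Both $F$ and $\nabla F\cdot u-F$ equal $F_\infty(u)+O(1+|u|)$. By \eqref{pos} they are bounded below, which is \eqref{HF} with $\beta=0$. These properties persist in the original variables. Finally, $G$ vanishes near $(0,0,0,1)\in\Pi_0$, so $\nabla^2W(0)=H$, and $H_{23}=\kappa/(4\sqrt{bk_0})$. In the original variables this means $F_{\psi w}(0)=\kappa/4-k\ell\ne k_0\ell$. \qed

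\begin{remark}
With two or three dampings, some configurations satisfy neither (U1), nor (U2), nor the hypothesis of Theorem \ref{T-counter}$(i)$. An example is two dampings on overlapping interior intervals. Under (S), Theorem \ref{T-attr} gives an attractor in this example for analytic and for generic $F$. We do not decide whether it exists for every admissible $F$.
\end{remark}

\section{Upper-semicontinuity}

We return to the setting of Section 3. If $a_3=0$, the longitudinal equation becomes conservative at $\ell=0$, so the damping of $w$ through the coupling is lost in the limit. The gradient structure still bounds the attractors uniformly, and this is enough.

\begin{theorem}\label{T-upper}
Assume \eqref{HF} with $\beta<\lambda_0/2$, \eqref{HG} and \eqref{split}. Suppose that {\rm(S)} and {\rm(U)} hold for the Bresse system and, in the sense of Remark \ref{R-timo}, for the Timoshenko system. Let $\mathbf A_0$ be the attractor of the latter. Then
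$$
\lim_{\ell\to0}d^{\HH_0}(\mathcal P\mathbf A_\ell,\mathbf A_0)=0,
$$
where $d^{\HH_0}$ is the Hausdorff semidistance.
\end{theorem}

The hypotheses hold, for instance, if $a_1=a_2=a_3=1$. They also hold if $c_1=c_2=c_3$, $D=\{2\}$, and either $a_2>0$ a.e.\ near an end or $F$ is analytic. Condition \eqref{HG2} is not required.

\begin{proof}
Since $\mathbf A_\ell=\mathbb M_+(\mathcal N_\ell)$ and the energy is nonincreasing, $\sup_{\mathbf A_\ell}\EE\le\sup_{\mathcal N_\ell}\EE$. By \eqref{stat} and \eqref{coer}, one bounded set $B$ contains $\mathbf A_\ell$ for all $0<\ell\le\ell_0$. The invariance of $\mathbf A_\ell$ and Theorem \ref{T-sing} give, for every $t\ge0$,
$$
d^{\HH_0}(\mathcal P\mathbf A_\ell,\mathbf A_0)\le C_B\,\ell\,e^{C_Bt}+d^{\HH_0}(S^T(t)\mathcal PB,\mathbf A_0).
$$
We let $\ell\to0$ and then $t\to\infty$.
\end{proof}

\appendix
\section*{Appendix}
\setcounter{theorem}{0}
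\renewcommand{\thetheorem}{A.\arabic{theorem}}

We record the terminology and the quoted results.

\medskip
\noindent{\bf Definitions.} A global attractor is a compact set $\mathbf A$ with $S(t)\mathbf A=\mathbf A$ that attracts every bounded set in the Hausdorff semidistance. A system is asymptotically compact if $S(t_n)y_n$ has a convergent subsequence whenever $y_n$ is bounded and $t_n\to\infty$. The unstable set $\mathbb M_+(\mathcal N)$ is the union of the full trajectories whose distance to $\mathcal N$ tends to zero as $t\to-\infty$. Fractal dimension means upper box-counting dimension.

\begin{theorem}[{\cite[Corollary 7.5.7]{CL}}]\label{A-grad}
Let $S(t)$ be a continuous, asymptotically compact semigroup on a Banach space, with a bounded set $\mathcal N$ of stationary points. Let $\EE$ be a continuous function that is nonincreasing along trajectories and is constant only along stationary ones. Suppose that $\EE$ is bounded above on bounded sets and has bounded sublevel sets. Then $\mathbb M_+(\mathcal N)$ is a global attractor.
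\end{theorem}

\begin{theorem}[Gearhart--Pr\"uss--Huang, see \cite{Pr}]\label{A-GP}
Let $A$ generate a contraction semigroup on a complex Hilbert space and have compact resolvent. If there is $c>0$ with $\|(i\tau-A)y\|\ge c\|y\|$ for all $\tau\in\R$ and all $y$ in the domain of $A$, then $e^{tA}$ is exponentially stable.
\end{theorem}

\begin{theorem}[Whitney \cite{Wh}]\label{A-Wh}
Let $F\in C^2(\R^n)$, and let $\epsilon:\R^n\to(0,\infty)$ be continuous. There is a real analytic $\tilde F$ with $|\partial^\alpha(F-\tilde F)(u)|<\epsilon(u)$ for all $u$ and all $|\alpha|\le2$.
\end{theorem}

\end{document}
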